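\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GDiff}{\mathrm{GDiff}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}

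\title[Symmetry breaking for generalized Ricci solitons]{Symmetry breaking and the moduli space of generalized Ricci solitons in dimensions three and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We diagonalize the second variation of the generalized Einstein--Hilbert functional at every toral deformation of a Bismut-flat metric on a compact semisimple Lie group, and deduce a bifurcation theorem. As an application, we obtain infinitely many steady generalized Ricci solitons on $S^2\times S^3$ with no Bismut-parallel vector field. We also obtain solitons with finite symmetry group on transitive Courant algebroids over $S^3$. Finally, we show that on an exact Courant algebroid over $S^3$ the known solitons form a connected component of the moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the solutions of the generalized Einstein equation in the lowest dimensions, and about the symmetries they must have. Rubio and Tipler \cite{RT} proved a slice theorem for the action of the automorphism group $\GDiff$ of an exact Courant algebroid on generalized metrics, and stratified the quotient by isometry type. They proposed two continuations: to study the locus where the generalized Ricci tensor vanishes, and to pass to transitive Courant algebroids $TM+\ad P+T^*M$. We take up the first of these, for both kinds of algebroid.

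On an exact Courant algebroid, a generalized metric amounts to a Riemannian metric $g$ and a closed $3$-form $H$. It is a \textbf{steady generalized Ricci soliton}, or simply a soliton, if
\[
\mathrm{Ric}-\tfrac14H^2+\nabla^2f=0,\qquad d^*(e^{-f}H)=0
\]
for some function $f$, see \cite{GFS}. The Bismut connections of $(g,H)$ are $\nabla^\pm=\nabla\pm\frac12g^{-1}H$.

The compact solitons with $H\neq0$ that we know from the literature all carry a non-zero vector field parallel for $\nabla^+$ or $\nabla^-$. This holds for Lie groups and their current--current deformations \cite{HS,GK,FR}, for the homogeneous spaces of \cite{PR,LW}, and for the solitons coming from special Bismut holonomy \cite{ABLS,KS}. In dimension three, Streets constructed a one-parameter family of solitons on $S^3$ \cite{St19}. It is conjectured that, up to coverings, there are no other compact solitons with $H\neq 0$ in dimension three, and that the only ones in dimension four are their products with a circle \cite[\S2.3]{St26}. A parallel field would then always exist in these dimensions. Our first result says that this fails in the next dimension.

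\begin{theorem}\label{thm:five}
Every exact Courant algebroid over $S^2\times S^3$ with non-zero \v{S}evera class carries infinitely many solitons, pairwise inequivalent under $\GDiff$, for which neither $\nabla^+$ nor $\nabla^-$ has a non-zero parallel vector field.
\end{theorem}

In the terminology of \cite{RT}, these solitons have no infinitesimal exact generalized isometries (Corollary \ref{cor:split}).

On a transitive Courant algebroid, a generalized metric also includes a connection $A$ on $P$. The soliton equations then couple the system above to a Yang--Mills equation with torsion, as in heterotic supergravity \cite{GF}. For these algebroids all continuous symmetry can be lost already in dimension three.

\begin{theorem}\label{thm:trans}
Let $P\to S^3$ be the principal $\SU(2)$-bundle. There are solitons $(g,H,A)$ on transitive Courant algebroids $TS^3+\ad P+T^*S^3$, with definite pairing on $\ad P$, such that the automorphisms of $P$ preserving $(g,H,A)$ form a finite group.
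\end{theorem}

So the three-dimensional conjecture has no analogue with gauge group $\SU(2)$. The same analysis gives evidence for the conjecture itself. We call the current--current deformations of a Bismut-flat metric \textbf{toral solitons}; they are defined in Section \ref{sec:toral}.

\begin{theorem}\label{thm:three}
On an exact Courant algebroid over $S^3$ with non-zero \v{S}evera class, the toral solitons form an open and closed subset of the moduli space of solitons. This subset is a half-line, parametrized by $\varrho=e^{\max f-\min f}\in[1,\infty)$. At the soliton with parameter $\varrho$, the Hessian of the functional $\lambda$ of Section \ref{sec:review} has exactly $2\,\#\{b\in\frac12\Z : 1\le b<\varrho\}$ positive directions.
\end{theorem}

In particular, every continuous family of solitons through the round one, such as that of \cite{St19}, is toral. This is so even though the half-line contains infinitely many points with additional infinitesimal deformations. Lee \cite{Lee} had computed the infinitesimal deformations at the round point and shown that some are obstructed. We do not prove the conjecture: Theorem \ref{thm:three} leaves open the existence of other components.

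The three theorems rest on an explicit formula for the second variation at toral solitons (Theorem \ref{thm:spec}). It is the classical counterpart of the formula for conformal weights in a deformed WZW model \cite{GK,FR}, and we derive it from the description of generalized curvature by \v{S}evera and Valach \cite{SV}.

The formula shows that eigenvalues cross zero along the toral family. A single crossing produces no new soliton, because the parameter of the family is itself an unknown and its equation forces the new mode to vanish. The reduced problem has the shape of the renormalization group equations of Kosterlitz \cite{Ko}. Solitons do bifurcate when several eigenvalues vanish at once and their gradients balance (Theorem \ref{thm:bif}). We find two such configurations on $\SU(2)\times\SU(2)$ and descend to dimensions five and three by reduction. On $\SU(2)$ there is none.

Section \ref{sec:review} reviews generalized curvature and symmetries. Section \ref{sec:toral} introduces toral solitons and their spectrum, and Section \ref{sec:bif} proves the bifurcation theorem. Theorems \ref{thm:five}, \ref{thm:trans} and \ref{thm:three} are proved in Sections \ref{sec:five}, \ref{sec:trans} and \ref{sec:three}. The appendix contains the linearization of the generalized Ricci tensor.

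\section{Review on generalized Ricci solitons}\label{sec:review}

\subsection{Curvature in a frame}

Let $(E,\la\cdot,\cdot\ra,[\cdot,\cdot],\pi)$ be a Courant algebroid over a compact connected manifold $M$. Define $\cD$ on functions by $\la\cD\phi,e\ra=\pi(e)\phi$, so that $[e,e']+[e',e]=\cD\la e,e'\ra$. A \textbf{generalized metric} is an orthogonal splitting $E=V_+\oplus V_-$ into a positive and a negative definite subbundle.

Fix a positive density $\mu$, and local frames $e_a$ of $V_+$ and $e_{\bar a}$ of $V_-$ with $\la e_a,e_b\ra=\delta_{ab}$ and $\la e_{\bar a},e_{\bar b}\ra=-\delta_{ab}$. Capital indices run over both frames. Repeated indices are summed, with no signs inserted. Set
\[
L_A=\pi(e_A),\qquad D_A=\dv_\mu\pi(e_A),\qquad F_{ABC}=\la[e_A,e_B],e_C\ra .
\]
The functions $F_{ABC}$ are totally skew. The \textbf{generalized Ricci tensor} and \textbf{generalized scalar curvature} are
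\begin{align}
\cR_{a\bar c}&=(L_b+D_b)F_{ab\bar c}-L_{\bar c}D_a-F_{ab\bar d}F_{\bar cb\bar d},\label{eq:ric}\\
\cS&=-2L_aD_a-D_aD_a+\tfrac16F_{abc}F_{abc}-\tfrac12F_{ab\bar c}F_{ab\bar c}.\label{eq:scal}
\end{align}
We use the following facts from \cite[\S\S3--4]{SV}, where the scalar curvature has the opposite sign. Both expressions are independent of the frames. If $V_+$ moves by $\delta e_a=\gamma_{a\bar c}e_{\bar c}$ and $\mu$ is fixed, then
\begin{equation}\label{eq:first}
\delta\int_M\cS\,\mu=2\int_M\cR_{a\bar c}\gamma_{a\bar c}\,\mu .
\end{equation}
If $E$ is exact, with pairing $\la u+\alpha,u+\alpha\ra=\alpha(u)$, and $\mu=e^{-f}\mathrm{dvol}_g$, then $\cS=\mathrm{Scal}_g-\frac1{12}|H|^2+2\Delta_gf-|\nabla f|^2$.

We say that $V_+$ is a \textbf{soliton} if $\cR=0$ and $\cS$ is constant for some $\mu$. For exact $E$ this agrees with the definition in the introduction. In that case let $\lambda(V_+)$ be the infimum of $\int\cS\mu$ over densities of mass one. It is the lowest eigenvalue of a Schr\"odinger operator. It is attained at a unique density $\mu(V_+)$, characterized by $\cS$ being constant, and the solitons are the critical points of $\lambda$ \cite{OSW,GFS}. A soliton with $\lambda>0$ has $[H]\ne0$ \cite[Proposition 2.1 and Lemma 2.2]{St26}.

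\subsection{Symmetries}

We identify $\mathrm{Hom}(V_+,V_-)$ with $V_+\otimes V_-$. All norms and adjoints refer to the $L^2(\mu)$ product $(\cdot,\cdot)$ for which the frames above are orthonormal. Up to sign, the infinitesimal action of $e\in\Gamma(E)$ on $V_+$ is
\[
(Ke)_{a\bar c}=\la[e,e_a],e_{\bar c}\ra .
\]
We have $K\cD=0$. The restrictions $K_\pm$ of $K$ to $\Gamma(V_\pm)$, and their adjoints, are
\begin{equation}\label{eq:K}
\begin{aligned}
(K_+\sigma)_{a\bar c}&=L_{\bar c}\sigma_a+F_{ba\bar c}\sigma_b, &
(K_+^*\gamma)_b&=-(L_{\bar c}+D_{\bar c})\gamma_{b\bar c}+F_{ba\bar c}\gamma_{a\bar c},\\
(K_-\eta)_{a\bar c}&=L_a\eta_{\bar c}+F_{\bar ba\bar c}\eta_{\bar b}, &
(K_-^*\gamma)_{\bar b}&=-(L_a+D_a)\gamma_{a\bar b}+F_{\bar ba\bar c}\gamma_{a\bar c}.
\end{aligned}
\end{equation}
From now on in this section $E$ is exact. The anchor identifies $V_\pm$ with $TM$, and $K_\pm$ become the two Bismut connections \cite{GFS}. So $\ker K_\pm$ are the spaces of Bismut-parallel vector fields. These fields are Killing and preserve $H$. The complex $C^\infty(M)\to\Gamma(E)\to\Gamma(V_+\otimes V_-)$ given by $\cD$ and $K$ is elliptic in the middle. Hence $\Gamma(V_+\otimes V_-)=\ker K^*\oplus\mathrm{Im}\,K$ in every Sobolev space (cf.\ \cite[Appendix]{RT}).

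The following Bochner-type identity will be used several times.

\begin{lemma}\label{lem:bochner}
For $\sigma\in\Gamma(V_+)$ and $\eta\in\Gamma(V_-)$,
\[
(K_+\sigma,K_-\eta)=(\dv_\mu\pi\sigma,\dv_\mu\pi\eta)-\int_M\cR_{a\bar c}\sigma_a\eta_{\bar c}\,\mu .
\]
In particular, if a section $e$ of $V_+$ or $V_-$ has $Ke=0$ and $\dv_\mu\pi e=0$, then the contraction of $\cR$ with $e$ vanishes.
\end{lemma}

\begin{proof}
Expand $K_-^*K_+\sigma$ using \eqref{eq:K} and $[L_a,L_{\bar c}]=F_{a\bar cb}L_b-F_{a\bar c\bar d}L_{\bar d}$. The terms of the form $F\,L\sigma$ cancel in pairs. What remains is $(K_-^*K_+\sigma)_{\bar c}=-L_{\bar c}\dv_\mu\pi\sigma-\cR_{a\bar c}\sigma_a$.
\end{proof}

\begin{corollary}\label{cor:split}
Let $V_+$ be a soliton.
\begin{enumerate}
\item[a)] If $Ke=0$, then $e=\sigma+\eta+\cD\phi$ with $K_+\sigma=0$ and $K_-\eta=0$.
\item[b)] Every $r\in\mathrm{Im}\,K$ can be written $r=Ke$ with $\|e\|_{H^1}\le C\|r\|_{L^2}$.
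\end{enumerate}
\end{corollary}

\begin{proof}
By solving a scalar elliptic equation, write any $e$ as $\sigma+\eta+\cD\phi$ with $\dv_\mu\pi\sigma=0$. Lemma \ref{lem:bochner} gives $\|Ke\|^2=\|K_+\sigma\|^2+\|K_-\eta\|^2$. This proves a). It also proves b), since $K_\pm$ have injective symbol.
\end{proof}

\section{Toral solitons and their second variation}\label{sec:toral}

Let $G$ be a compact simply connected Lie group, $B$ an invariant inner product on $\fg$, and $\mu$ the Haar probability measure. Give $\fg\oplus\fg$ the pairing $B\oplus(-B)$. The trivial bundle $E=G\times(\fg\oplus\fg)$ is an exact Courant algebroid \cite[\S2.1]{SV}. Constant sections bracket as in $\fg\oplus\fg$, and $\pi(\xi,\eta)=\xi^L-\eta^R$, the difference of a left-invariant and a right-invariant field. The group $G\times G$ acts by automorphisms, infinitesimally through the bracket with constant sections. The splitting $V_+=\fg\oplus0$ is the Bismut-flat metric defined by $B$.

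Fix a Cartan subalgebra $\ft\subset\fg$. Let $T\subset G\times G$ be the torus with Lie algebra $\fa=\ft\oplus\ft$. Let $\fm_+$ and $\fm_-$ be the orthogonal complements of $\ft$ in the first and second copy of $\fg$. Any orthogonal splitting $\fa=\fa_+\oplus\fa_-$ into a positive and a negative subspace defines a \textbf{toral} generalized metric
\[
V_\pm=\fm_\pm\oplus\fa_\pm .
\]
We use constant frames adapted to these sums. Then $D_A=0$, the $F_{ABC}$ are constant, and
\begin{equation}\label{eq:mixed}
\begin{aligned}
&F_{ab\bar c}=0\ \text{ unless }\ e_{\bar c}\in\fa_-\text{ and }e_a,e_b\in\fm_+,\\
&F_{a\bar b\bar c}=0\ \text{ unless }\ e_a\in\fa_+\text{ and }e_{\bar b},e_{\bar c}\in\fm_- .
\end{aligned}
\end{equation}
For $p\in\fa^*$, write $p_\pm$ for its restrictions to $\fa_\pm$ and $p_L$ for its restriction to $\ft\oplus0$. Note that $|p_+|^2-|p_-|^2=\la p,p\ra$.

\begin{lemma}\label{lem:toral}
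Toral generalized metrics are solitons with $\mu(V_+)=\mu$. The value of $\lambda$ is positive and does not depend on $\fa_+$.
\end{lemma}

\begin{proof}
By \eqref{eq:ric} and \eqref{eq:mixed}, $\cR=0$, and $\cS$ is clearly constant. The terms of \eqref{eq:scal} that involve $\fa_\pm$ add up to $\frac12\sum_\alpha(|\alpha_+|^2-|\alpha_-|^2)=\frac12\sum_\alpha\la\alpha,\alpha\ra$, where $\alpha$ runs over the roots in $\fm_+^\C$. The other terms are non-negative and independent of $\fa_+$.
\end{proof}

A vector has weight $p$ if each $x\in\fa$ acts on it by $ip(x)$. By the Peter--Weyl theorem, the complex sections of $V_+\otimes V_-$ have an orthogonal basis made of tensors $\phi\,v\otimes w$. Here $v\in V_+^\C$ and $w\in V_-^\C$ are constant weight vectors, and $\phi$ is a weight vector that is an eigenfunction, with eigenvalue $c\ge0$, of the bi-invariant Laplacian of $B$. If $p$ is the total weight of such a tensor, set
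\begin{equation}\label{eq:Theta}
\Delta(\phi\,v\otimes w)=-\Theta\,\phi\,v\otimes w,\qquad \Theta=c-|p_L|^2+|p_+|^2 .
\end{equation}

\begin{theorem}\label{thm:spec}
The operator $\Delta$ is a self-adjoint elliptic differential operator of second order. At a toral soliton, the derivative of $\cR(V_+,\mu(V_+))$ in a direction $\gamma\in\ker K^*$ is $\Delta\gamma$.
\end{theorem}

The proof is in the appendix. By \eqref{eq:first}, the Hessian of $\lambda$ on $\ker K^*$ is $2(\Delta\gamma,\gamma)$.

We call $\phi\,v\otimes w$ \textbf{extremal} if $v\in\fm_+^\C$ and $w\in\fm_-^\C$ are root vectors with $\pi(v)\phi=\pi(w)\phi=0$. This notion does not depend on $\fa_+$.

\begin{lemma}\label{lem:ker}
At a toral soliton:
\begin{enumerate}
\item[a)] extremal tensors and constant tensors in $\fa_+\otimes\fa_-$ lie in $\ker K^*$;
\item[b)] $\ker K_\pm$ consists of the constant sections of $V_\pm$ that commute with $\fa_\mp$.
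\end{enumerate}
\end{lemma}

\begin{proof}
Part a) is immediate from \eqref{eq:K} and \eqref{eq:mixed}. If $K_+\sigma=0$, then $L_{\bar c}\sigma_a=0$ for $e_{\bar c}\in\fm_-$. Since $\fm_-$ generates the second copy of $\fg$, the section $\sigma$ is constant. The remaining equations say that $[\fa_-,\sigma]=0$. The case of $K_-$ is symmetric.
\end{proof}

\begin{remark}\label{rem:su2}
On $\mathfrak{su}(2)$, let $B_0$ be the inner product with an orthonormal basis such that $[X_1,X_2]=X_3$ cyclically, and let $\ft=\R X_3$. For $G=\SU(2)\times\SU(2)$ we take $B_t=tB_0\oplus B_0$. We write elements of $\fa$ as $(\xi_1,\xi_2;\eta_1,\eta_2)$, with square $t\xi_1^2+\xi_2^2-t\eta_1^2-\eta_2^2$, and weights in the dual coordinates as $(M_1,M_2;N_1,N_2)$. If $\phi$ has spins $j_1,j_2$, then
\[
c-|p_L|^2=\frac{j_1(j_1+1)-M_1^2}{t}+j_2(j_2+1)-M_2^2 .
\]
We always have $j_i\ge|M_i|-1$. Equality forces $v$ to be a root vector of the $i$th factor and gives $\pi(v)\phi=0$. If $v$ is not a root vector of the $i$th factor, then $j_i\ge |M_i|$. The same statements hold for $N_i$ and $w$.
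\end{remark}

\section{A bifurcation theorem}\label{sec:bif}

\subsection{Finite-dimensional reduction}

Let $B_t$ be a smooth family of invariant inner products, for $t$ near $t_0$, with Courant algebroids $E_t$. Let $V_\pm(t)$ be a smooth family of toral solitons. Let $Q\subset G\times G$ be a closed subgroup normalized by $T$. We assume, for all $t$, that:
\begin{itemize}
\item $Q$ preserves $V_\pm(t)$;
\item its Lie algebra is $\fq=\fq_+\oplus\fq_-$, with $\fq_\pm\subset V_\pm(t)$;
\item $Q$ acts trivially on $Z_\pm=\fa_\pm\cap\fq^\perp$.
\end{itemize}
Put $W_\pm=V_\pm\cap\fq^\perp$. We identify $\fq_\pm$, $Z_\pm$ and $\fm_\pm\cap\fq^\perp$ at $t$ with the same spaces at $t_0$, using the isometric part of the orthogonal projection. This identification commutes with $T$ and $Q$ and rescales each root vector. Only the bracket and the anchor now depend on $t$.

Unless we say otherwise, $K$ and $\Delta$ refer to $V_+(t_0)$. Fix an integer $s>\dim G+4$ and set
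\[
\cT=\{Q\text{-invariant }H^s\text{ sections of }W_+\otimes W_-\},\qquad\Sigma=\cT\cap\ker K^*,\qquad\cN=\Sigma\cap\ker\Delta .
\]
For small $\gamma\in\cT$, let $V_+(t,\gamma)\subset E_t$ be the graph of $\gamma$. It is $Q$-invariant and contains $\fq_+$, and its orthogonal complement contains $\fq_-$.

\begin{proposition}\label{prop:LS}
Near $(t_0,0)\in\R\times\cN$ there is a smooth $T$-equivariant map $w(t,n)\in\Sigma\cap\cN^\perp$ with the following property. For $t$ near $t_0$ and small $\gamma\in\Sigma$, the metric $V_+(t,\gamma)$ is a soliton if and only if $\gamma=n+w(t,n)$ for a critical point $n$ of
\[
\Phi(t,n)=\lambda\big(V_+(t,n+w(t,n))\big).
\]
These solitons are smooth.
\end{proposition}

\begin{proof}
Let $r(t,\gamma)$ be the $L^2(\mu)$-gradient of $\gamma\mapsto\lambda(V_+(t,\gamma))$ in the space of all sections of $V_+\otimes V_-$. As the lowest eigenvalue is simple, $r$ is a smooth map into $H^{s-2}$. By \eqref{eq:first}, it is obtained from $\cR$ by a pointwise linear isomorphism. Invariance of $\lambda$ under automorphisms gives
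\begin{equation}\label{eq:bianchi}
(r(t,\gamma),K_{t,\gamma}e)=0,\qquad (K_{t,\gamma}e)(v,w)=\la[e,v+\gamma v]_t,\,w+\gamma^{T}w\ra ,
\end{equation}
for all sections $e$.

\emph{First step: it is enough to solve the equation on $\Sigma$.} Let $\gamma\in\Sigma$ be small and suppose that $r=r(t,\gamma)$ is orthogonal to $\Sigma$. The tensor $r$ is $Q$-invariant. The elements of $\fq_\pm$ preserve $V_+(t,\gamma)$, hence also its density. So $r$ takes values in $W_+\otimes W_-$, by Lemma \ref{lem:bochner}.

If $e$ is a $Q$-invariant section of $W_+\oplus W_-$ and $x\in\fq$, then $[e,x]=-[x,e]=0$. Hence $Ke$ takes values in $W_+\otimes W_-$. By \eqref{eq:K}, $K^*$ maps $\cT$ to $Q$-invariant sections of $W_+\oplus W_-$. The orthogonal projection onto $\cT$ therefore preserves $\ker K^*$, and so $r\in\mathrm{Im}\,K$. Write $r=Ke$ as in Corollary \ref{cor:split} b). By \eqref{eq:bianchi},
\[
\|r\|^2=(r,(K-K_{t,\gamma})e)\le C\big(|t-t_0|+\|\gamma\|_{C^1}\big)\|r\|^2 .
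\]
Thus $r=0$.

\emph{Second step: reduction.} By Theorem \ref{thm:spec}, the derivative of $r$ at $(t_0,0)$ along $\Sigma$ is $2\Delta$. By \eqref{eq:Theta} and the derivative of \eqref{eq:bianchi}, $\Delta$ preserves the conditions defining $\Sigma$. It is Fredholm there, with kernel and cokernel $\cN$. Define $w$ by the implicit function theorem, requiring the component of $r(t,n+w)$ in $\Sigma\cap\cN^\perp$ to vanish. The critical points of $\Phi(t,\cdot)$ then correspond to the small critical points of $\lambda$ on $\Sigma$.

Finally, the equations $\cR=0$, $\cS=\mathrm{const}$ and $K^*\gamma=0$ form an overdetermined elliptic system for $\gamma$ and the density when $\gamma$ is small. This gives smoothness.
\end{proof}

Suppose now that the following holds.
\begin{itemize}
\item[(A)] The kernel of $\Delta$ on $\cT^\C$ is spanned by the constants $Z_+\otimes Z_-$, by extremal tensors $\gamma_1,\dots,\gamma_N$ with linearly independent weights $p_1,\dots,p_N$, and by their conjugates.
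\end{itemize}
Normalize $\|\mathrm{Re}\,\gamma_i\|=1$. By Lemma \ref{lem:ker}, the elements of $\cN$ are the tensors $n=m+\sum\mathrm{Re}(z_i\gamma_i)$, with $m\in Z_+\otimes Z_-$ and $z\in\C^N$. The metric $V_+(t,m)$ is toral. Let $\Theta_i(t,m)$ be the number \eqref{eq:Theta} attached to $\gamma_i$ at this metric, and let $\lambda_0(t)$ be the value of $\lambda$ given by Lemma \ref{lem:toral}.

\begin{lemma}\label{lem:expansion}
Under {\rm(A)}, $w=O(|z|^2)$ and $\Phi=\Psi(t,m,|z_1|^2,\dots,|z_N|^2)$ for a smooth function $\Psi$ with
\[
\Psi(t,m,x)=\lambda_0(t)-\sum_ix_i\Theta_i(t,m)+O(|x|^2).
\]
\end{lemma}

\begin{proof}
Since $V_+(t,m)$ is a soliton, $w=0$ at $z=0$. The tensor $\gamma_i$ takes values in $(\fm_+\otimes\fm_-)^\C$, a block that $m$ does not affect. By Lemma \ref{lem:ker} and Theorem \ref{thm:spec}, applied at $V_+(t,m)$, the derivative of $r$ at $(t,m)$ in the direction $\gamma_i$ is $-2\Theta_i(t,m)\gamma_i$. This lies in $\cN^\C$. Hence $\partial_zw=0$ at $z=0$, and the quadratic part of $\Phi$ in $z$ is as stated.

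As the $p_i$ are independent, $T$ rotates the phases of the $z_i$ independently. So $\Phi$ is a smooth function of the $|z_i|^2$, by \cite{Wh}.
\end{proof}

\subsection{Balanced modes}

The weights $p_i$ vanish on $\fa\cap\fq$. We regard $p_{i\pm}$ as vectors of $Z_\pm$.

\begin{theorem}\label{thm:bif}
Assume {\rm(A)} and the following.
\begin{itemize}
\item[(B)] The $p_{i+}$ span $Z_+$. The linear relations among the tensors $p_{i+}\otimes p_{i-}$ are the multiples of a single relation $\sum y_i\,p_{i+}\otimes p_{i-}=0$, with $y_i>0$ and $\sum y_i=1$.
\item[(C)] $\sum y_i\,\partial_t\Theta_i(t_0,0)\neq0$.
\end{itemize}
Set $\gamma_*=\sum\sqrt{y_i}\,\mathrm{Re}\,\gamma_i$. Then for small $\ep>0$ there are $Q$-invariant solitons $V_+^\ep=V_+(t(\ep),\gamma(\ep))$, where $t(\ep)$ is smooth up to $\ep=0$, $t(0)=t_0$, and
\[
\gamma(\ep)=\sqrt\ep\,\gamma_*+O(\ep)\quad\text{in }H^s.
\]
\end{theorem}

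\begin{proof}
By Lemma \ref{lem:expansion}, $\partial_m\Psi$ vanishes at $x=0$. So the system
\[
\partial_{x_i}\Psi(t,m,\ep Y)=0,\qquad \ep^{-1}\partial_m\Psi(t,m,\ep Y)=0,\qquad\textstyle\sum Y_i=1
\]
for $(t,m,Y)$ is smooth up to $\ep=0$. At $\ep=0$ it reads
\[
\Theta_i(t,m)=0,\qquad\textstyle\sum Y_i\,\partial_m\Theta_i(t,m)=0,\qquad\sum Y_i=1 .
\]
The graph of $m$ has Gram matrix $1-m^Tm$, and $p$ restricts to it as $p_++m^Tp_-$. Therefore
\begin{equation}\label{eq:convex}
\Theta_i(t_0,m)=2(p_{i+}\otimes p_{i-})\cdot m+|mp_{i+}|^2+|m^Tp_{i-}|^2+O(|m|^3).
\end{equation}
By (B), $(t_0,0,y)$ is a solution at $\ep=0$, and the Hessian $\mathcal H=\sum y_i\partial_m^2\Theta_i$ is positive definite there.

Let $(\dot t,\dot m,\dot Y)$ be in the kernel of the linearized system. The first equations are $\dot t\,\partial_t\Theta_i+\partial_m\Theta_i\cdot\dot m=0$. Summing them with weights $y_i$ and using (C) gives $\dot t=0$. Hence $\partial_m\Theta_i\cdot\dot m=0$ for all $i$. Pairing the second equation with $\dot m$ gives $\mathcal H(\dot m,\dot m)=0$, so $\dot m=0$. Then $\dot Y$ is a multiple of $y$ by (B), and it vanishes because $\sum\dot Y_i=0$.

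The implicit function theorem yields a smooth solution $(t(\ep),m(\ep),Y(\ep))$. Put $z_i=\sqrt{\ep Y_i(\ep)}$ and apply Proposition \ref{prop:LS}.
\end{proof}

The next result controls the symmetries that survive.

\begin{proposition}\label{prop:sym}
Suppose that, along a sequence $\ep\to0$, the bundle $V_\pm^\ep$ has a non-zero Bismut-parallel section that is $\fq$-invariant and orthogonal to $\fq$. Then there is a non-zero constant $\xi\in W_\pm(t_0)$ that commutes with $\fq$ and $\fa_\mp$ and annihilates $\gamma_*$.
\end{proposition}

\begin{proof}
We treat the sign $+$. Write the section as $\sigma+\gamma(\ep)\sigma$, with $\sigma\in\Gamma(W_+)$ and $\|\sigma\|_{L^2}=1$. Let $K'$ be the derivative of $K_{t_0,\gamma}$ at $\gamma=0$ in the direction $\gamma_*$. The section lies in the kernel of $K_{t(\ep),\gamma(\ep)}$, so
\[
K_+\sigma+\sqrt\ep\,\big(K(\gamma_*\sigma)+K'\sigma\big)=O(\ep)\|\sigma\|_{H^1}\quad\text{in }L^2 .
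\]
Since $K_+$ has injective symbol, $\sigma=\xi_\ep+O(\sqrt\ep)$ in $H^1$, with $\xi_\ep\in\ker K_+$. Projecting the equation onto $\ker K^*$ shows that the projection of $K'\xi_\ep$ is $O(\sqrt\ep)$.

For $\xi\in\ker K_+$, formula \eqref{eq:bianchi} shows that $K'\xi$ is, up to sign, the Lie derivative of $\gamma_*$ along $\xi$. It lies in $\ker K^*$, because $\xi$ preserves $V_+(t_0)$ and $\mu$. Hence any limit $\xi$ of the $\xi_\ep$ is non-zero and annihilates $\gamma_*$. The other properties of $\xi$ follow from the hypotheses and Lemma \ref{lem:ker}.
\end{proof}

\section{Exact Courant algebroids in dimension five}\label{sec:five}

In this section and the next, $G=\SU(2)\times\SU(2)$ and we use the notation of Remark \ref{rem:su2}.

\subsection{Two balanced modes}

Let $t_0=12$. Let $Q\subset T$ be the common kernel of the characters with weights
\[
p_1=(4,0;3,1),\qquad p_2=(4,0;-3,1).
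\]
For $t$ near $12$, define the toral metric by the following mutually orthogonal lines:
\[
\fq_+=\R(0,1;0,0),\quad Z_+=\R(\tfrac4t,0;0,-1),\quad\fq_-=\R(1,0;0,-4),\quad Z_-=\R(0,0;1,0).
\]
The generators have squares $1$, $\frac{16}t-1$, $t-16$ and $-t$, so the signs are correct.

\begin{lemma}\label{lem:five}
Hypotheses {\rm(A)}, {\rm(B)} and {\rm(C)} hold. For small $\ep$, the solitons $V_+^\ep$ have no non-zero Bismut-parallel section of $V_\pm^\ep$ that is $\fq$-invariant and orthogonal to $\fq$.
\end{lemma}

\begin{proof}
The weights of $Q$-invariant tensors are $p=(4l,0;3l',l)$, with integers $l\equiv l'\bmod 2$. For these, $|p_+|^2=l^2(\frac{16}t-1)$, and so
\[
\Theta=\frac{j_1(j_1+1)}t+j_2(j_2+1)-l^2,\qquad j_1\ge4|l|-1,\quad j_2\ge|l|-1 .
\]
Take $t=12$. There are three cases.
\begin{itemize}
\item If $l=0$, then $\Theta=0$ forces $j_1=j_2=0$. Hence $l'=0$, and the tensor lies in $Z_+\otimes Z_-$.
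\item If $|l|\ge2$, then $\Theta\ge\frac43|l|(|l|-1)>0$.
\item If $|l|=1$, then $\Theta\ge0$, with equality only for $j_1=3$ and $j_2=0$. In that case $v$ is a root vector of the first factor and $w$ is one of the second. Thus $|3l'|\le3$, so $l'=\pm1$.
\end{itemize}
The last case gives exactly one extremal tensor for each of the weights $\pm p_1,\pm p_2$. This proves (A).

We have $p_{1+}=p_{2+}\ne0$ and $p_{1-}=-p_{2-}\neq0$, which gives (B) with $y_1=y_2=\frac12$. Also $\Theta_i(t,0)=\frac{12}t-1$, which gives (C).

For the last claim we apply Proposition \ref{prop:sym}. An element of $W_+$ commuting with $\fq$ lies in $Z_+$, and $Z_+$ acts non-trivially on $\gamma_*$. An element of $W_-$ commuting with $\fq$ lies in the first $\mathfrak{su}(2)$ factor of the second copy of $\fg$. For this factor, $\gamma_1$ and $\gamma_2$ are the vectors of weights $3$ and $-3$ in a representation of spin $3$. No non-zero element of $\mathfrak{su}(2)$ annihilates $\gamma_1+\gamma_2$: the component of weight $3$ shows that its Cartan part vanishes, and the component of weight $2$ does the same for its root part. The conjugate tensors have the opposite weight $M_1$, so no such element annihilates $\gamma_*$.
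\end{proof}

\subsection{Reduction by a circle}

Put $\tau=\sqrt{16-t}$, and let $e_0\in\fq_+$ and $e_{\bar0}\in\fq_-$ be the unit vectors with
\[
\kappa=(1,\tau;0,-4)=\tau(e_0+e_{\bar0}).
\]
The vector $\kappa$ is null. Suppose that $\tau=y/x$ with $x,y$ coprime positive integers.

The element $(\xi X_3,\eta X_3)$ acts on $\SU(2)=S^3\subset\C^2$ with weights $\frac12(\xi-\eta)$ and $-\frac12(\xi+\eta)$. So $2x\kappa$ generates a circle acting on $S^3\times S^3\subset\C^2\times\C^2$ with weights
\[
(x,-x;\ 4x+y,\ 4x-y).
\]
Since $\gcd(x,4x\pm y)=1$, this action is free. The quotient $M$ is a simply connected $5$-manifold with $H_2(M,\Z)=\Z$. Its tangent bundle is stably the sum of the four line bundles with these weights. The sum of the weights is even, so $M$ is spin. By \cite{Sm}, $M\cong S^2\times S^3$.

The bundle $E'=(\kappa^\perp/\R\kappa)/S^1$ is an exact Courant algebroid over $M$ \cite{BCG}. Its bracket is induced by that of $\kappa$-invariant sections of $\kappa^\perp$. The subbundles $V_\pm^\ep\cap\fq^\perp$ descend to a generalized metric $V'_\pm$ on $E'$. Compatibility of curvature with such reductions is proved in \cite[\S5]{SV}. We include the short argument for our case.

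\begin{proposition}\label{prop:red}
For small $\ep$ with $\tau$ rational, $V'_+$ is a soliton with the same value of $\lambda$ as $V_+^\ep$. It has no non-zero Bismut-parallel vector field.
\end{proposition}

\begin{proof}
Choose local $\kappa$-invariant orthonormal frames $e_a,e_{\bar a}$ of $V_\pm^\ep\cap\fq^\perp$, and complete them with $e_0,e_{\bar0}$. The $F_{ABC}$ and $D_A$ with no index $0$ or $\bar0$ are those of $V'_\pm$ and of the push-forward density.

Since $e_0$ and $e_{\bar0}$ commute and preserve both $V_+^\ep$ and its density, we have
\[
D_0=0,\qquad F_{0\bar0A}=0,\qquad F_{0a\bar c}=F_{\bar0a\bar c}=0 .
\]
Since the frames are $\kappa$-invariant, $F_{0ab}=-F_{\bar0ab}$. So the indices $0,\bar0$ contribute nothing to \eqref{eq:ric}. They contribute $\frac12F_{0ab}F_{0ab}-\frac12F_{\bar0ab}F_{\bar0ab}=0$ to \eqref{eq:scal}. This proves the first claim.

Suppose that one of the Bismut connections on $M$ has non-zero parallel fields. They form an ideal in the Lie algebra of the compact group of isometries preserving $H$. The flow of $e_0$ descends to a one-parameter subgroup of this group. A maximal abelian subalgebra of a compact Lie algebra meets every non-zero ideal. So there is a non-zero parallel field invariant under $e_0$.

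This field lifts to a $\fq$-invariant section $\sigma$ of $V_\pm^\ep\cap\fq^\perp$. The components of $K\sigma$ with no index $0$ or $\bar0$ vanish because $\sigma$ is parallel on $M$. The others vanish because $[\sigma,e_0]=[\sigma,e_{\bar0}]=0$. This contradicts Lemma \ref{lem:five}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
The function $\tau(\ep)=\sqrt{16-t(\ep)}$ is continuous, and $\tau(0)=2$. Either it equals $2$ near $\ep=0$, or it takes rational values other than $2$ at arbitrarily small $\ep$. In both cases, Proposition \ref{prop:red} gives a sequence of solitons on $S^2\times S^3$, with $\ep\to0$, that have no Bismut-parallel fields. Along it, $\lambda\to\lambda_0(12)>0$. We claim that the sequence contains infinitely many homothety classes of pairs $(g,H)$.

In the first case, the sequence converges on a fixed manifold to the reduction of a toral soliton. The limit has a parallel field, coming from $Z_+$. If a subsequence stayed in one homothety class, the limit would belong to that class by the Arzel\`a--Ascoli theorem. This is impossible.

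In the second case, the denominators $x$ tend to infinity, and so does the length of the circle orbits. The metric on $M$ is uniformly comparable to the quotient of the metric on $G$. Hence the scale-invariant quantity $\lambda^{5/2}\mathrm{Vol}(M)$ is positive and tends to zero. This proves the claim.

Finally, $\lambda>0$ gives $[H]\neq0$ in $H^3(S^2\times S^3,\R)=\R$. The transformations $(g,H)\mapsto(cg,\pm cH)$ preserve solitons, and they move $[H]$ to any prescribed non-zero class.
\end{proof}

\begin{remark}
These solitons keep the Killing field induced by $e_0$. We do not know whether there is a compact five-dimensional soliton with $H\ne0$ and finite isometry group.
\end{remark}

\section{Transitive Courant algebroids in dimension three}\label{sec:trans}

Let $J\cong\SU(2)$ be the second factor of the first copy of $G$ in $G\times G$. It acts freely on $G$ and makes it a principal bundle $P\to S^3$. Let $t_0=18$, and let $Q$ be generated by $J$ and by the common kernel in $T$ of the characters with weights
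\[
p_1=(\tfrac92,0;\tfrac32,1),\qquad p_2=(\tfrac92,0;-\tfrac32,1),\qquad p_3=(2,0;0,1).
\]
Then $\fq=\fq_+$ is the Lie algebra of $J$. Define the toral metric by $\fa_+=\R(0,1;0,0)\oplus Z_+$ and $\fa_-=Z_-$, where $Z_+$ has the unit generator $u$ and $Z_-$ has the orthonormal basis $\zeta,\zeta'$:
\[
u=(\sqrt{2/t},0;0,-1),\qquad\zeta=(1/\sqrt t,0;0,-\sqrt2),\qquad\zeta'=(0,0;1/\sqrt t,0).
\]

\begin{lemma}\label{lem:trans}
Hypotheses {\rm(A)}, {\rm(B)} and {\rm(C)} hold. For small $\ep$, the solitons $V_+^\ep$ have no non-zero $J$-invariant Bismut-parallel section of $V_\pm^\ep$.
\end{lemma}

\begin{proof}
The group $J$ acts trivially on the constant vectors in $W_\pm$, so tensors in $\cT$ have $j_2=0$. Their weights are
\[
p=(M,0;\tfrac32l',n),\qquad M=2n+\tfrac52l,\qquad l\equiv l'\bmod2,\qquad n\in\{0,\pm1\}.
\]
At $t=18$ we have $p(u)=\frac13(M-3n)$, and so
\[
18\,\Theta=j_1(j_1+1)-M^2+2(M-3n)^2\ \ge\ 2(M-3n)^2-|M| .
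\]

Suppose $n=0$. If $M\ne0$, then $|M|\ge\frac52$ and $\Theta>0$. If $M=0$, then $\Theta=0$ forces $j_1=0$. Hence $|\frac32l'|\le1$, so $l'=0$ and the tensor lies in $Z_+\otimes Z_-$.

The case $n=-1$ is conjugate to $n=1$, so suppose $n=1$. The lower bound is positive for $M<0$, and equals $(2M-9)(M-2)$ for $M>0$. As $M\in2+\frac52\Z$, we get $\Theta\ge0$, with equality only if $M\in\{2,\frac92\}$ and $j_1=M-1$. Since $w$ is a root vector of the second factor, $|\frac32l'|\le j_1$. For $M=2$, $l'$ is even, so $l'=0$. For $M=\frac92$, $l'$ is odd, so $l'=\pm1$. We obtain exactly one extremal tensor for each $p_i$. This proves (A).

In the bases $u$ and $\zeta,\zeta'$, the tensor $p_{i+}\otimes p_{i-}$ is a fixed positive multiple of $(M_1-3)\,(M_1-6,\,N_1)$. The three vectors are
\[
\tfrac94(-1,1),\qquad\tfrac94(-1,-1),\qquad(4,0).
\]
So (B) holds with $y=\frac1{25}(8,8,9)$.

From $t\,\Theta_i(t,0)=(\sqrt2M_1-\sqrt t)^2-M_1$ we get $18\,\partial_t\Theta_i(18,0)=1-\frac13M_1$. The three values are $-\frac12,-\frac12,\frac13$. Their sum with weights $y$ is $-\frac15$, so (C) holds.

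A $J$-invariant parallel section is orthogonal to $\fq$. Indeed, this is clear for $V_-^\ep$. For $V_+^\ep$, its products with the parallel sections in $\fq$ are constant and define a $J$-invariant element of $\fq^*$, which must vanish. So we can apply Proposition \ref{prop:sym}.

An element of $W_+$ commuting with $\fa_-$ is a multiple of $u$, and $p_3(u)\neq0$. An element of $W_-$ commuting with $\fa_+$ has the form $\xi'+c\zeta$, with $\xi'$ in the first $\mathfrak{su}(2)$ factor of the second copy of $\fg$. If it annihilates $\gamma_*$, then it annihilates both $\gamma_3$ and $\gamma_1+\gamma_2$, as we see by separating the weights $M_1$. For this $\mathfrak{su}(2)$, the tensor $\gamma_3$ is the zero weight vector in a representation of spin $1$, and $p_3(\zeta)\ne0$. Therefore $c=0$ and $\xi'\in\R\zeta'$. Since $p_1(\zeta')\neq0$, also $\xi'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
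The bundle $E'=\fq^\perp/J$ is a transitive Courant algebroid $TS^3+\ad P+T^*S^3$, with negative definite pairing on $\ad P$ \cite{BH}. The subbundles $V_+^\ep\cap\fq^\perp$ and $V_-^\ep$ descend to a generalized metric on $E'$, given by a triple $(g,H,A)$. Conversely, this triple determines the pair $(g_P,H_P)$ of $V_+^\ep$. The metric $g_P$ is the Kaluza--Klein metric of $g$ and $A$, and $H_P$ is the sum of $H$ and the Chern--Simons form of $A$ \cite{BH}.

Choose local $J$-invariant orthonormal frames of $V_+^\ep\cap\fq^\perp$ and $V_-^\ep$, and complete them with an orthonormal basis of $\fq$. Then $F_{ABC}$ vanishes whenever exactly one or two of its indices belong to $\fq$, and $D_A=0$ on $\fq$. By \eqref{eq:ric} and \eqref{eq:scal}, the Ricci tensor of the reduction is the restriction of $\cR=0$, and its scalar curvature differs from $\cS$ by a constant. So the reduction is a soliton.

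The automorphisms of $P$ preserving $(g,H,A)$ form a compact Lie group. An element $X$ of its Lie algebra is a $J$-invariant Killing field of $g_P$ that preserves $H_P$. Since $H^2(P,\R)=0$, the form $\iota_XH_P$ is exact, so $X=\pi(e)$ with $Ke=0$. By Corollary \ref{cor:split}, $X=\pi(\sigma+\eta)$ with $\sigma$ and $\eta$ parallel. Averaging over $J$, we may take them $J$-invariant. They vanish by Lemma \ref{lem:trans}. Hence $X=0$ and the group is finite.
\end{proof}

\section{Exact Courant algebroids in dimension three}\label{sec:three}

\begin{proof}[Proof of Theorem \ref{thm:three}]
After scaling, and reversing the orientation if necessary, we may take $G=\SU(2)$ and $B=B_0$. The toral solitons are given by $\fa_+=\R(\cosh\theta,\sinh\theta)$. A Weyl reflection exchanges $\theta$ and $-\theta$, so we take $\theta\ge0$.

Evaluating $\mu$ on the orthonormal frame $\pi(e_a)$ shows that $e^{-f}$ is proportional to $\cosh\theta-B_0(\mathrm{Ad}_hX_3,X_3)\sinh\theta$ at $h\in G$. Thus $\varrho=e^{2\theta}$. Since $\varrho$ is a continuous function on the moduli space, the toral solitons form a closed half-line.

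\emph{First step: the spectrum.} Write a weight as $p=(a+b;a-b)$, with $a,b\in\frac12\Z$. If $\phi$ has spin $j$, then $j\ge|a|+|b|-1$ and
\[
\Theta=j(j+1)-a^2-b^2+\varrho a^2+b^2/\varrho .
\]
Let $\varrho>1$. If $ab\ne0$, then
\[
\Theta\ge\big(\sqrt\varrho\,|a|+|b|/\sqrt\varrho\big)^2-|a|-|b|\ge4|ab|-|a|-|b|\ge0 .
\]
The last inequality is an equality only if $|a|=|b|=\frac12$, and then the middle one is strict. So $\Theta>0$.

If $b=0$ and $a\ne0$, then either $j\ge|a|$, or $j=|a|-1$ with $|a|\ge1$. In both cases $\Theta>0$. If $a=b=0$, then $\Theta>0$ except on $\fa_+\otimes\fa_-$.

If $a=0$ and $b\ne0$, then $\Theta>0$ unless $j=|b|-1$. For each $b$ with $|b|\ge1$ this leaves one extremal tensor, with
\[
\Theta=|b|\,\big(|b|/\varrho-1\big).
\]
These tensors lie in $\ker K^*$ by Lemma \ref{lem:ker}. For $\varrho=1$ we have $\Theta=j(j+1)\ge0$. The count of positive directions follows.

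\emph{Second step: openness for $\varrho>1$.} Apply Proposition \ref{prop:LS} with $Q$ trivial and $t$ fixed. Every generalized metric close to $V_+$ is equivalent under $\GDiff$ to the graph of a small element of $\Sigma$. This follows from the implicit function theorem, as in the construction of slices in \cite{Eb,RT}; see \cite[Theorem 2.14]{Lee0} for the weighted $L^2$ product. It therefore suffices to find the critical points of $\Phi$.

If $\varrho\notin\frac12\Z$, then $\cN=\fa_+\otimes\fa_-$, and all its points give toral solitons. If $\varrho\in\frac12\Z$, then (A) holds with $N=1$, and Lemma \ref{lem:expansion} gives
\[
\partial_m\Phi=-|z|^2\big(\partial_m\Theta_1+O(|z|^2)\big).
\]
Here $\partial_m\Theta_1\ne0$, by the formula for $\Theta$ above. So every nearby critical point has $z=0$ and is toral.

\emph{Third step: openness at $\varrho=1$.} Now $\cN$ is the space of all constant tensors. For constant $\gamma$, the density is $\mu$ and the gradient $r$ is constant. Hence $w=0$, and all nearby solitons in $\Sigma$ are constant.

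Using the action of $G\times G$, we may assume that $\gamma=\mathrm{diag}(\gamma_1,\gamma_2,\gamma_3)$. For $\{a,b,c\}=\{1,2,3\}$, put $h_c=\gamma_c-\gamma_a\gamma_b$, and let $C=\prod_i(1-\gamma_i^2)^{-1/2}$. In the natural frames of the graph and its complement,
\[
F_{ab\bar c}=C\epsilon_{abc}h_c,\qquad F_{\bar ab\bar c}=-C\epsilon_{abc}h_b,\qquad\cR_{a\bar a}=2C^2h_bh_c\qquad\text{(no sums)}.
\]
So two of the $h_c$ vanish, say $h_1=h_2=0$. Then $\gamma_1(1-\gamma_3^2)=0$, so $\gamma_1=\gamma_2=0$. The soliton is toral.
\end{proof}

\appendix

\section{Linearization of the generalized Ricci tensor}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Start from a constant adapted frame. Vary it by $\delta e_a=\gamma_{a\bar c}e_{\bar c}$ and $\delta e_{\bar c}=\gamma_{a\bar c}e_a$, keeping $\mu$ fixed. The Leibniz rules for the bracket give
\begin{align*}
\delta D_a&=L_{\bar c}\gamma_{a\bar c},\\
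\delta F_{abc}&=\gamma_{a\bar d}F_{\bar dbc}+\gamma_{b\bar d}F_{a\bar dc}+\gamma_{c\bar d}F_{ab\bar d},\\
\delta F_{ab\bar c}&=L_b\gamma_{a\bar c}-L_a\gamma_{b\bar c}+\gamma_{a\bar d}F_{\bar db\bar c}+\gamma_{b\bar d}F_{a\bar d\bar c}+\gamma_{d\bar c}F_{abd},\\
\delta F_{b\bar c\bar d}&=L_{\bar c}\gamma_{b\bar d}-L_{\bar d}\gamma_{b\bar c}+\gamma_{b\bar k}F_{\bar k\bar c\bar d}+\gamma_{k\bar c}F_{bk\bar d}+\gamma_{k\bar d}F_{b\bar ck}.
\end{align*}
The condition $K^*\gamma=0$ reads
\begin{equation}\label{eq:gauge}
L_{\bar c}\gamma_{b\bar c}=F_{ba\bar c}\gamma_{a\bar c},\qquad L_a\gamma_{a\bar b}=F_{\bar ba\bar c}\gamma_{a\bar c}.
\end{equation}

In $\delta\cS$, the terms without derivatives add up to $2\cR_{a\bar c}\gamma_{a\bar c}=0$. The others are $-2L_a\delta D_a+2F_{ab\bar c}L_a\gamma_{b\bar c}$, which vanishes by \eqref{eq:gauge}. The linearization of $\cS$ in $\mu$ is a Laplacian, so $\mu(V_+)$ does not move to first order. Therefore
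\[
\delta\cR_{a\bar c}=L_b\delta F_{ab\bar c}+F_{ab\bar c}\delta D_b-L_{\bar c}\delta D_a-F_{\bar cb\bar d}\delta F_{ab\bar d}+F_{ab\bar d}\delta F_{b\bar c\bar d}.
\]

Substitute the variations above, and commute $L_b$ past $L_a$ using $[L_b,L_a]=F_{bad}L_d-F_{ba\bar d}L_{\bar d}$. The two terms containing $F_{abd}L_b\gamma_{d\bar c}$ cancel. The terms that begin with $L_a$ or $L_{\bar c}$ cancel by \eqref{eq:gauge}. Replacing the two remaining divergences of $\gamma$ by means of \eqref{eq:gauge}, we obtain
\begin{align*}
\delta\cR_{a\bar c}={}&L_bL_b\gamma_{a\bar c}+2F_{\bar dba}L_{\bar d}\gamma_{b\bar c}-2F_{b\bar d\bar c}L_b\gamma_{a\bar d}\\
&-F_{\bar cb\bar d}F_{\bar kb\bar d}\gamma_{a\bar k}+F_{ab\bar d}F_{bk\bar d}\gamma_{k\bar c}+U_{a\bar cb\bar k}\gamma_{b\bar k},
\end{align*}
where
\begin{align*}
U_{a\bar cb\bar k}={}&(F_{a\bar k\bar d}F_{b\bar c\bar d}-F_{a\bar c\bar d}F_{b\bar k\bar d})+(F_{a\bar kd}F_{b\bar cd}-F_{a\bar cd}F_{b\bar kd})\\
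&-F_{abd}F_{\bar c\bar kd}-F_{ab\bar d}F_{\bar c\bar k\bar d}.
\end{align*}
By \eqref{eq:mixed}, each expression in parentheses is a matrix entry of a commutator of two elements of $\ad\fa$. So both vanish. In the last two terms, only $e_d\in\fa_+$ and $e_{\bar d}\in\fa_-$ contribute.

Now let $\gamma=\phi\,v\otimes w$, where $\phi,v,w$ have weights $\nu,\alpha,\beta$. Then $\alpha$ vanishes on $0\oplus\ft$ and $\beta$ vanishes on $\ft\oplus0$. Hence $\alpha_+\cdot\beta_+-\alpha_-\cdot\beta_-=\la\alpha,\beta\ra=0$. Also $-L_bL_b\phi=(c-|\nu_L|^2+|\nu_+|^2)\phi$. So the differential operator just found multiplies $\gamma$ by the negative of
\[
c-|\nu_L|^2+|\nu_+|^2+2\,\nu_-\cdot\alpha_-+2\,\nu_+\cdot\beta_++|\beta_+|^2+|\alpha_-|^2+2\,\alpha_+\cdot\beta_+ .
\]
We have $\nu_-\cdot\alpha_-=\nu_+\cdot\alpha_+-\nu_L\cdot\alpha_L$ and $|\alpha_-|^2=|\alpha_+|^2-|\alpha_L|^2$. With $p=\nu+\alpha+\beta$, the expression becomes $c-|p_L|^2+|p_+|^2$. The operator is therefore $\Delta$. Its principal part is $L_bL_b$, and it is self-adjoint because it is diagonal, with real eigenvalues, in an orthogonal basis.
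\end{proof}

\end{document}
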